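\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathcal H}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\ro}{RO}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Diophantine sets of homeomorphisms]{Uniform Diophantine definition of the Borel and analytic sets of homeomorphisms of a manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Borel subset of the homeomorphism group of a connected manifold is the one-to-one projection of the solution set of a finite system of group equations. One system serves for all Borel sets and all connected manifolds, compact or not and of any dimension; only its coefficients vary. As a consequence, the interpretation by Koberda and de la Nuez Gonz\'alez of the second order theory of countable groups of homeomorphisms can be carried out by equations, and its parameter-free form requires neither compactness nor a bound on the dimension. Furthermore, the Diophantine sets are exactly the analytic sets, and the quantifier hierarchy agrees with the projective hierarchy at every level. Finally, we show that three blocks of quantifiers are necessary and sufficient for a sentence about homeomorphism groups to be sensitive to forcing.
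\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, Hausdorff, second countable topological manifold of positive dimension, possibly noncompact and possibly with boundary. This paper determines which subsets of $\Homeo(M)$ can be described by finitely many equations.

The first order theory of $\Homeo(M)$ is known to be very expressive. Kim, Koberda and de la Nuez Gonz\'alez~\cite{KKN} proved that it distinguishes compact manifolds. Koberda and de la Nuez Gonz\'alez~\cite{KN} showed that for compact $M$ it has access to arbitrary sequences of homeomorphisms, and deduced that the definable sets are the projective sets. With Hanson and Rosendal~\cite{HKNR}, they showed that ZFC does not decide whether it distinguishes noncompact manifolds.

This line of work starts from Rubin's reconstruction of regular open sets~\cite{Rubin89,Rubin96}. Rubin's formulae already involve negations and alternating quantifiers, and each further layer of interpretation adds more. Much less is known about equations in groups of homeomorphisms; one recent result is the undecidability of the Diophantine problem in Thompson's group $F$, due to Elliott and Levine~\cite{EL}. The solution set of a system of equations in $\Homeo(M)$ is closed, so its projections are analytic. We will see that there is no other restriction.

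\subsection{Main results}

We write $\Homeo_0(M)$ for the group of homeomorphisms isotopic to the identity. For compact $M$ this is the identity component of $\Homeo(M)$, and it is open~\cite{EK}. The letter $\mH$ always denotes a group with
\[\Homeo_0(M)\leq\mH\leq\Homeo(M),\]
equipped with the compact-open topology. A set $X\subseteq\mH^n$ is \emph{Diophantine} if there is a finite system $S(\bar x,\bar z)$ of group equations, with coefficients in $\mH$, such that $X$ consists of those $\bar g$ for which $S(\bar g,\bar z)$ has a solution in $\mH$. It is \emph{single-fold Diophantine} if $S$ can be chosen so that this solution is always unique.

\begin{thm}\label{thm:main}
For each $n\geq1$ there is a finite system $S_n(\bar x,\bar y,\bar z)$ of group equations without coefficients, where $\bar x=(x_1,\ldots,x_n)$, with the following property. For every $M$ and every Borel set $X\subseteq\Homeo(M)^n$, there is a tuple $\bar b$ in $\Homeo_0(M)$ such that for all $\bar g\in\Homeo(M)^n$:
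\begin{enumerate}
\item If $\bar g\notin X$, then $S_n(\bar g,\bar b,\bar z)$ has no solution in $\Homeo(M)$.
\item If $\bar g\in X$, then $S_n(\bar g,\bar b,\bar z)$ has exactly one solution in $\Homeo(M)$, and its entries lie in $\Homeo_0(M)$.
\end{enumerate}
In particular, $X\cap\mH^n$ is single-fold Diophantine in every $\mH$.
\end{thm}

For example, finitely many equations suffice to express that $h$ is a power of $g$, that $g$ and $h$ freely generate a free group, or that $g$ belongs to a prescribed countable set.

We now recall the main theorem of~\cite{KN}. The \emph{hereditarily sequential} sorts are
\[\HS_0(M)=\Homeo(M),\qquad \HS_{i+1}(M)=\HS_i(M)^{\N}.\]
Let $\HS(M,\mH)$ be the structure whose sorts are the group $\mH$, the semiring $\N$, the set $\ro(M)$ of regular open subsets of $M$, and all the $\HS_i(M)$, with the following predicates:
\begin{itemize}
\item evaluation $s(j)=t$ of a sequence at an index, and membership of a term in a sequence;
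\item multiplication $s(i)s(j)=s(k)$ of the terms of $s\in\HS_1(M)$;
\item the graph $R$ of the inclusion of $\mH$ in $\HS_0(M)$;
\item the graph of the extended support map $\supp^e\colon\HS_0(M)\to\ro(M)$, where $\supp^e f$ is the interior of the closure of the set of points moved by $f$.
\end{itemize}
Theorem~1.1 of~\cite{KN} gives a parameter-free first order interpretation of $\HS(M,\mH)$ in $\mH$ when $M$ is compact, by formulae which depend on an upper bound for $\dim M$. There and here, the sort $\mH$ is interpreted as itself. Theorem~\ref{thm:main} strengthens this result in two ways.

\begin{thm}\label{thm:hs}
The following conclusions hold.
\begin{enumerate}
\item\label{i:eq} For all $M$ and $\mH$, the structure $\HS(M,\mH)$ is interpretable in $\mH$ by equations. More precisely, each sort can be identified with a single-fold Diophantine subset of $\mH$ so that every Borel relation among the sorts becomes single-fold Diophantine. This includes the predicates above and their negations. Only the coefficients of the systems depend on $M$.
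\item\label{i:free} There is a single parameter-free first order interpretation of $\HS(M,\mH)$ in $\mH$ which is valid for all $\mH$ and all $M$ other than the ray $[0,\infty)$.
\end{enumerate}
\end{thm}

The ray has to be left out of the second statement. The groups $\Homeo_0([0,\infty))$ and $\Homeo_0([0,1])$ are isomorphic, but $R$ is onto for the first and not for the second.

\subsection{Descriptive set theory}

A formula is $\Sigma_n$ if it consists of $n$ alternating blocks of quantifiers, the first existential, followed by a quantifier-free formula. The $\Pi_n$ formulae are defined dually. The next result refines~\cite[Theorem~1.6]{KN} level by level. Its hypothesis is automatic when $M$ is compact.

\begin{thm}\label{thm:levels}
Suppose that $\mH$ is closed in $\Homeo(M)$, and let $X\subseteq\mH^k$.
\begin{enumerate}
\item $X$ is single-fold Diophantine if and only if it is Borel.
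\item $X$ is Diophantine if and only if it is analytic.
\item For $n\geq1$, the set $X$ is definable by a $\Sigma_n$ formula with parameters if and only if it is $\bSigma^1_n$.
\end{enumerate}
In particular, the quantifier hierarchy of $\mH$ is strict.
\end{thm}

The second item is the analogue for $\mH$ of the Davis--Putnam--Robinson--Matiyasevich theorem, with analytic sets in place of computably enumerable ones. The notion of a single-fold representation is Matiyasevich's; see~\cite{Mat}.

\subsection{Parameter-free formulae and independence}

Polish groups and their elements can be coded by subsets of $\N$; we recall how in Subsection~\ref{ss:dst}. Consider a property of Polish groups with $k\geq 0$ marked elements which is invariant under topological isomorphism. We call it $\Sigma^1_n$ if it is expressed in terms of codes by a parameter-free $\Sigma^1_n$ formula of second order arithmetic. Every $\Sigma_n$ formula of group theory expresses such a property. From the third level on, the converse holds for homeomorphism groups.

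\begin{thm}\label{thm:lightface}
Let $n\geq3$, and let $\mathcal P$ be a $\Sigma^1_n$ property of Polish groups with $k$ marked elements. There is a parameter-free $\Sigma_n$ formula $\phi$ of group theory such that for all $M$, all closed $\mH$, and all $\bar g\in\mH^k$, we have $\mH\models\phi(\bar g)$ if and only if $(\mH,\bar g)$ has the property $\mathcal P$.
\end{thm}

This locates the point at which set theoretic independence of the kind studied in~\cite{HKNR} begins.

\begin{cor}\label{cor:forcing}
There is a $\Sigma_3$ sentence of group theory which, for every $M$, holds in $\Homeo(M)$ if and only if there is a nonconstructible real. By contrast, forcing cannot change the truth value in $\Homeo(M)$ of a $\Sigma_2$ sentence.
\end{cor}

Theorem~\ref{thm:lightface} is false for $n=1$, and we have not decided the case $n=2$. We also do not know whether the finite systems in Theorem~\ref{thm:main} can be replaced by single equations.

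\subsection{Organization of the paper}

Section~\ref{sec:background} fixes notation and collects background. Section~\ref{sec:cent} realizes rigid stabilizers as centralizers of four elements. Section~\ref{sec:ball} proves Theorem~\ref{thm:main} for homeomorphisms supported in a ball, by describing a Borel set with countably many equations and then compressing these into finitely many. Section~\ref{sec:global} encodes an arbitrary homeomorphism of $M$ by eight homeomorphisms of a ball. This step replaces the atlas responsible for the dependence on dimension in~\cite{KN}. Section~\ref{sec:free} eliminates parameters, and Section~\ref{sec:sharp} shows that the hypotheses are needed.

Several of our tools are borrowed. Sequences are stored in disjoint translates of a ball in~\cite{KN}, and telescoping infinite products are classical~\cite{Fisher,Mather}. Alternating concentric shells are used by Le Roux and Mann~\cite{LM}. The expression of disjunctions by commutators comes from Baumslag, Myasnikov and Remeslennikov~\cite{BMR}, and the recovery of the Borel structure from commutation relations is an idea of Kallman~\cite{Kallman}.

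\section{Background}\label{sec:background}

Put $d=\dim M$, $G=\Homeo(M)$ and $G_0=\Homeo_0(M)$. Let $\hat M$ be $M$ if $M$ is compact, and the one-point compactification $M\cup\{\infty\}$ otherwise. Diameters refer to a fixed metric on $\hat M$. The group $G$ is Polish, and its topology is that of uniform convergence on $\hat M$.

We write $\cj gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The set of points moved by $g$ is $\supp g$, and $G[U]=\{g\in G\mid\supp g\subseteq U\}$. We say that $g$ \emph{displaces} $V$ if $g(V)\cap V=\varnothing$. We will often use the following observation: a homeomorphism displaces a neighborhood of every point that it moves, and it commutes with no nontrivial homeomorphism supported in a set that it displaces.

\subsection{Results from the topology of manifolds}\label{ss:top}

Let $D$ be the closed unit $d$--ball, and let $K$ be the Polish group of homeomorphisms of $D$ fixing $\partial D$ pointwise. It is path connected by the Alexander trick.

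A \emph{cell} is an embedding $\beta\colon D\to M\setminus\partial M$, which we often confuse with its image. Its interior $\beta^\circ=\beta(\Int D)$ is open in $M$. Extension by the identity gives an isomorphism $\beta_*\colon K\to G[\beta^\circ]$.

A countable family $\beta=(\beta_i)_{i\in I}$ of cells is \emph{null} if the cells are pairwise disjoint and, for each $\epsilon>0$, only finitely many have diameter greater than $\epsilon$. In that case the product
\[\beta_*(x)=\prod_{i\in I}\beta_{i*}(x_i),\qquad x\in K^I,\]
converges uniformly, as does the product of the inverses. Thus $\beta_*\colon K^I\to G$ is a continuous injective homomorphism. Its image lies in $G_0$, since $K^I$ is path connected. The image consists of the homeomorphisms that are supported in $\bigcup_i\beta_i^\circ$ and preserve each $\beta_i^\circ$.

Fix cells $(\delta_k)_{k\in\N}$ with diameters tending to zero, such that every nonempty open set contains infinitely many of them. Let $O\subseteq M$ be open and let $k_0\in\N$. Go through the indices $k\geq k_0$ in order, and select $\delta_k$ if it lies in $O$ and misses all cells selected earlier. We call the resulting null family the \emph{packing of $O$ starting at $k_0$}. The interiors of its cells have dense union in $O$. Indeed, a nonempty open subset of $O$ missing these interiors would miss the selected cells, and would contain some $\delta_k$ with $k\geq k_0$, which would then have been selected.

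The existence of a dense chart is classical; cf.~\cite{DH}. We need one with an additional property.

\begin{lemma}\label{lem:chart}
There is a dense open set $Q\subseteq M\setminus\partial M$ and an identification $Q=\R^d$ such that the following holds. If $f$ is a homeomorphism of $[0,\infty)$ with $\sup_r|f(r)-r|<\infty$, then the radial map $r\xi\mapsto f(r)\xi$, where $|\xi|=1$, extends by the identity to an element $\hat f\in G_0$.
\end{lemma}

\begin{proof}
Let $p_1,p_2,\ldots$ be dense in $Y=M\setminus\partial M$. We construct embeddings $\phi_n\colon\R^d\to Y$ and an increasing sequence of closed balls $B_n$ about the origin, of radius greater than $n$, such that $\phi_{n+1}=\phi_n$ on $B_n$ and $p_{n+1}\in\phi_{n+1}(B_{n+1})$.

Start with any $\phi_0$ and $B_0$. If $p_{n+1}\in\phi_n(B_n)$, put $\phi_{n+1}=\phi_n$. Otherwise, let $W$ be the component of $Y\setminus\phi_n(B_n)$ containing $p_{n+1}$. Since $Y$ is connected, $W$ accumulates on $\phi_n(B_n)$, and so meets the open set $\phi_n(\R^d)$. Some homeomorphism $h$ compactly supported in $W$ carries a point of this intersection to $p_{n+1}$, and we put $\phi_{n+1}=h\phi_n$. In either case, take $B_{n+1}$ large enough. The limit of the $\phi_n$ is a continuous injection with dense image $Q$, and is an open embedding by invariance of domain.

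For each $m\in\N$, subdivide $[m,m+1]$ into finitely many intervals $J$ so short that every segment $\{r\xi\mid r\in J\}$ has diameter less than $1/(m+1)$ in $M$. Reparametrize the radius so that the subdivision points become the natural numbers. Radial segments of bounded Euclidean length now have diameter tending to zero as they leave compact subsets of $Q$. Hence so does the distance from $p$ to $\hat f^{\pm1}(p)$, and $\hat f^{\pm1}$ is continuous at the points of $M\setminus Q$. The same estimate holds uniformly for convex combinations of $f$ and the identity, and these give a path from $\hat f$ to the identity in $G$.
\end{proof}

We will also use a grid of cells in $D$. Identify $\R^d$ with $\Int D$ by $y\mapsto y/(1+|y|)$. Translations and positive dilations then extend to elements of $K$; in particular, $K$ is transitive on $\Int D$. Let $t\in K$ be translation by a unit vector, let $\mu\in K$ be dilation by $2$, and let $\eta\colon D\to\R^d=\Int D$ be the cell $x\mapsto x/3$. The family $(t^i\eta)_{i\in\Z}$ is null in $D$. Put
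\begin{equation}\label{eq:grid}
t_0=\eta_*(t),\qquad s=\prod_{i\in\Z}t^it_0t^{-i},\qquad \gamma_{ij}=t^i\circ\eta\circ t^j\circ\eta\quad(i,j\in\Z).
\end{equation}
Then $(\gamma_{ij})$ is a null family, each of its cells has a neighborhood missing all the others, and
\[t\gamma_{ij}=\gamma_{i+1,j},\qquad s\gamma_{ij}=\gamma_{i,j+1}.\]
The interior of $\gamma=\gamma_{00}$ contains the origin.

Finally, let $(V_m)_{m\in\N}$ list the rational open balls in $\R^d=\Int D$, and fix noncommuting elements $a_m,b_m\in K$ supported in $V_m$.

\subsection{Results from descriptive set theory}\label{ss:dst}

We use the following facts about standard Borel spaces; see~\cite[Sections 9, 14 and 15]{Kechris}.
\begin{itemize}
\item (Lusin--Souslin) An injective Borel map sends Borel sets to Borel sets. Consequently, a countable family of Borel sets which separates points generates the Borel $\sigma$--algebra.
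\item (Souslin) A set which is analytic and coanalytic is Borel, and a function with Borel graph is Borel.
\item (Kuratowski) Any two uncountable standard Borel spaces are isomorphic.
\item (Banach, Pettis) A Borel homomorphism between Polish groups is continuous.
\end{itemize}

A \emph{code for a Polish group} is a group law on $\N$ together with a left-invariant metric $\operatorname{dist}$ making it a topological group. It codes the completion with respect to $\operatorname{dist}(x,y)+\operatorname{dist}(x^{-1},y^{-1})$, and every infinite Polish group has a code~\cite[Chapter~2]{Gao}. Elements are coded by rapidly converging Cauchy sequences, which can be chosen as Borel functions of the elements. Being a code, being a code for an element, and equality and multiplication of coded elements are all arithmetical relations.

\subsection{Results about the reconstruction of group actions}

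The results recalled here are needed only in Section~\ref{sec:free}. In a group, $g$ is \emph{algebraically disjoint} from $f$ if, for every $h$ with $[f,h]\neq1$, there are $f_1,f_2$ commuting with $g$ such that $[f_1,[f_2,h]]$ is nontrivial and commutes with $g$. This is a $\Pi_2$ condition. The following are special cases of results of Rubin~\cite{Rubin89,Rubin96}; they appear as Proposition~1.1 and the main theorem of~\cite{BEM}.

\begin{thm}[Rubin]\label{thm:rubin}
The following conclusions hold.
\begin{enumerate}
\item If $f,g\in\mH$ have disjoint supports, then $g$ is algebraically disjoint from $f$ in $\mH$. If $g$ is algebraically disjoint from $f$ in $\mH$, then $\supp f\cap\supp g^{12}=\varnothing$.
\item If $N$ is a connected manifold of positive dimension and $\Homeo_0(N)\leq\mH'\leq\Homeo(N)$, then every isomorphism $\mH\to\mH'$ is induced by a homeomorphism $M\setminus\partial M\to N\setminus\partial N$.
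\end{enumerate}
\end{thm}

\section{Rigid stabilizers as centralizers}\label{sec:cent}

Our first task is to express conditions on supports by a fixed number of equations. The proof of the next lemma uses Fisher's construction, in the form given in~\cite[Section~2]{LM}.

\begin{lemma}\label{lem:cent}
To each open set $O\subseteq M$ one can assign a quadruple $\bar c(O)\in G_0^4$ so that:
\begin{enumerate}
\item The centralizer of $\bar c(O)$ in $G$ is the pointwise stabilizer of $O$.
\item Each entry of $\bar c(O)$ is supported in $O$ and preserves every component of $O$.
\item For fixed $O$, the map $g\mapsto\bar c(O\cap g^{-1}O)$ is Borel on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a bijection $\langle\cdot,\cdot\rangle\colon\N^2\to\N$, and define
\[f_k=\prod_{m\geq0}\ \prod_{j\geq0}(\gamma_{\langle k,m\rangle,j})_*(a_m)\in K.\]
Let $i=\langle k,m\rangle$. The element $t^{-i}f_kt^i$ preserves the cell $\eta$, which contains the support of $t_0$, and agrees there with $\prod_{j\geq0}(\gamma_{0j})_*(a_m)$. Conjugation by $t_0$ deletes the factor $j=0$ from this product. For $l\neq k$, the element $t^{-i}f_lt^i$ is trivial on $\eta$. Therefore
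\begin{equation}\label{eq:fisher}
[t^{-i}f_kt^i,t_0]=\gamma_*(a_m),\qquad [t^{-i}f_lt^i,t_0]=1\quad(l\neq k).
\end{equation}

Let $(\delta_k)_{k\in I(O)}$ be the packing of $O$ starting at $0$, and define, entry by entry,
\[\bar c(O)=\prod_{k\in I(O)}\delta_{k*}(\mu,t,t_0,f_k).\]
The second assertion is clear, and $\bar c(O)$ commutes with everything that fixes $O$ pointwise.

By~\eqref{eq:fisher}, the group generated by $\bar c(O)$ contains the nontrivial elements
\[\delta_{k*}\bigl(\mu^l\gamma_*(a_m)\mu^{-l}\bigr),\qquad k\in I(O),\quad l,m\in\N.\]
The sets $\mu^l(\gamma^\circ)$ exhaust $\Int D$ and the packing is dense in $O$. Hence every nonempty open subset of $O$ contains the support of one of these elements. A homeomorphism which moves a point of $O$ displaces such a subset, and so does not centralize $\bar c(O)$. This proves the first assertion.

The condition $g\delta_k(D)\subseteq O$ is open in $g$. By induction on $k$, the condition $k\in I(O\cap g^{-1}O)$ is Borel in $g$. The partial products defining $\bar c(O\cap g^{-1}O)$ are therefore Borel functions of $g$, and so is their limit.
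\end{proof}

Call a family $(U_i)$ of proper regular open subsets of $M$ \emph{isolated} if each $\overline{U_i}$ has a neighborhood which misses $U_j$ for all $j\neq i$.

\begin{lemma}\label{lem:isolated}
Let $U$ be the union of an isolated family $(U_i)$. Then $G[U]$ is the centralizer in $G$ of four elements of $G_0$, and every element of $G[U]$ preserves every $U_i$.
\end{lemma}

\begin{proof}
Each $\overline{U_i}$ is open and closed in $\overline U$. A nonempty connected open subset of $\overline U$ meets some $U_i$, so it lies in $\overline{U_i}$ and hence in $U_i$. Thus $U$ is regular open. It follows that $G[U]$ is the pointwise stabilizer of $M\setminus\overline U$, and Lemma~\ref{lem:cent} applies.

Let $g\in G[U]$ and let $C$ be a component of $U_i$. Since $M$ is connected, $C$ has a frontier point. This point lies outside $U$, so $g$ fixes it. The connected set $g(\overline C)\subseteq\overline U$ therefore lies in $\overline{U_i}$, and so $g(C)\subseteq U_i$. The same applies to $g^{-1}$.
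\end{proof}

\section{Borel sets of homeomorphisms of a ball}\label{sec:ball}

\subsection{Countable systems of equations}

In this subsection, a \emph{countable system} consists of countably many equations with coefficients in $K$, in countably many unknowns ranging over $K$.

\begin{lemma}\label{lem:or}
A finite disjunction of equations over $K$ is equivalent to a countable system in the same unknowns.
\end{lemma}

\begin{proof}
Let $\Lambda\subseteq K$ be countable and dense. We claim that for $x,y\in K$,
\[(x=1\ \vee\ y=1)\iff[x,\cj{\lambda}{y}]=1\text{ for all }\lambda\in\Lambda.\]
By continuity, the right-hand side says that $x$ centralizes the normal closure of $y$. Suppose that $x,y\neq1$. Some conjugate $y'$ of $y$ moves a point that is moved by $x$, so $x$ and $y'$ displace a common ball $V_m$. The element $[a_m,y']$ is the product of $a_m$ and an element supported outside $V_m$. Hence
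\[[[a_m,y'],b_m]=[a_m,b_m].\]
This is a nontrivial element of the normal closure of $y$ which is supported in $V_m$, and it does not commute with $x$. The other implication is trivial. The lemma follows from the claim by induction, distributing disjunction over conjunction.
\end{proof}

We may therefore include finite disjunctions in countable systems. Put $e=a_0$. A \emph{bit} is an unknown $y$ subject to the condition $y=1\vee y=e$. It is \emph{on} if $y=e$ and \emph{off} if $y=1$. The negation of $y$ is $ey^{-1}$. The next lemma provides infinite disjunctions.

\begin{lemma}\label{lem:inf-or}
There is a countable system in bits $(y_n)_{n\in\N}$ and one further unknown $z$ which has no solution $z$ if all the bits are off, and exactly one solution $z$ otherwise.
\end{lemma}

\begin{proof}
For each $m$, choose $\ell(m)\in\N$ such that $t^n(V_0)\cap V_m=\varnothing$ for all $n>\ell(m)$. Impose the conditions
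\begin{align}
&y_0=e\ \vee\cdots\vee\ y_{n-1}=e\ \vee\ y_n=1\ \vee\ z=t^n &&(n\in\N),\label{eq:first}\\
&y_0=e\ \vee\cdots\vee\ y_{\ell(m)}=e\ \vee\ [\cj ze,a_m]=1 &&(m\in\N).\label{eq:escape}
\end{align}
If all the bits are off, then~\eqref{eq:escape} says that the nontrivial element $\cj ze$ commutes with every $a_m$, which is impossible. Otherwise, let $y_n$ be the first bit that is on. Then~\eqref{eq:first} is equivalent to $z=t^n$. This value satisfies~\eqref{eq:escape}, since either $n\leq\ell(m)$, or else $\cj ze$ and $a_m$ have disjoint supports.
\end{proof}

Whenever we require that some bit in a sequence be on, we mean that a copy of this system is adjoined, with a new unknown $z$.

\begin{prop}\label{prop:countable}
Let $X\subseteq K^n$ be Borel. There is a countable system in $\bar x=(x_1,\ldots,x_n)$ and auxiliary unknowns which has exactly one solution above each $\bar x\in X$, and no solution above any $\bar x\notin X$.
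\end{prop}

\begin{proof}
Say that $X\subseteq K^n$ is \emph{decided} if there is a countable system which has exactly one solution above every $\bar x\in K^n$, and which has a distinguished bit that is on precisely when $\bar x\in X$. It suffices to show that Borel sets are decided, since we may then add the equation saying that the distinguished bit is on.

{\bf Complements and countable unions.} For a complement, adjoin a bit equal to the negation of the distinguished one. Now suppose that the sets $X_k$ are decided, by systems with disjoint sets of auxiliary unknowns and with distinguished bits $y_k$. Take the union of these systems and a new bit $y$. Impose $y_k=1\vee y=e$ for every $k$, and require that some bit in the sequence $ey^{-1},y_0,y_1,\ldots$ be on. The resulting system decides $\bigcup_kX_k$. Thus the decided sets form a $\sigma$--algebra.

{\bf Zero sets of words.} For $g\in K$ we have
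\begin{equation}\label{eq:nontrivial}
g\neq1\iff[\cj g{a_m},b_m]=1\text{ for some }m,
\end{equation}
because $[a_m,b_m]\neq1$ and a nontrivial $g$ displaces some $V_m$. Let $\mathcal W$ be the countable set of group words in $\bar x$ and the coefficients $a_m,b_m$. For $w\in\mathcal W$, put $w_m=[\cj w{a_m},b_m]\in\mathcal W$. Introduce a bit $y_w$ for every $w\in\mathcal W$, and require for every $w$ that:
\begin{enumerate}
\item[(a)] $y_w=1\ \vee\ w(\bar x)=1$;
\item[(b)] some bit in the sequence $y_w,y_{w_0},y_{w_1},\ldots$ be on.
\end{enumerate}
Fix $\bar x$. By~\eqref{eq:nontrivial}, these requirements are met if $y_w$ is on exactly when $w(\bar x)=1$. No other assignment meets them. Indeed, if $y_w$ is on, then $w(\bar x)=1$ by~(a). If $y_w$ is off, then some $y_{w_m}$ is on by~(b), so $w_m(\bar x)=1$ by~(a), and $w(\bar x)\neq1$ by~\eqref{eq:nontrivial}. The remaining unknowns are determined by the bits. Hence each of the closed sets $Z_w=\{\bar x\mid w(\bar x)=1\}$ is decided.

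{\bf Separating points.} Let $g\neq h$ in $K$, and choose $m$ with $g(V_m)\cap h(V_m)=\varnothing$. The element $\cj g{a_m}$ displaces some $V_l\subseteq g(V_m)$, and then
\[[\cj g{a_m},a_l]\neq1=[\cj h{a_m},a_l].\]
So the countably many sets $Z_w$ separate the points of $K^n$, and they generate its Borel $\sigma$--algebra.
\end{proof}

\subsection{From countable systems to finite systems}

A finite system $S(\bar x,\bar z)$ with coefficients in $G_0$ \emph{represents} a set $X\subseteq G^n$ if its solution set in $G$ projects bijectively onto $X$, and in every solution the entries of $\bar z$ lie in $G_0$. The \emph{shape} of $S$ is the system obtained by replacing each occurrence of a coefficient with a new variable. Theorem~\ref{thm:main} asserts that every Borel subset of $G^n$ is represented by a system whose shape depends only on $n$.

\begin{prop}\label{prop:local}
Let $\theta$ be a cell in $M$, and let $L=(\theta\gamma)_*(K)$. Every Borel subset of $L^n$ is represented by a system whose shape depends only on $n$.
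\end{prop}

\begin{proof}
Pull the given set back to a Borel set $X\subseteq K^n$, and take the countable system furnished by Proposition~\ref{prop:countable}.

{\bf Normalizing the system.} Introduce a new unknown for the identity, for each coefficient, for the inverse of each old unknown, and for each initial segment of each word in the system. These unknowns are determined by the old ones, and we may now assume that every equation reads $x_px_q=x_r$ or $x_p=c$. The latter is equivalent to $x_px_p=x_pc$. After adding unknowns that are required to equal $1$, we may index both the unknowns and the equations by $\Z$, keeping the names $x_1,\ldots,x_n$. The system becomes
\begin{equation}\label{eq:normal}
x_{p_1(i)}\,x_{p_2(i)}=x_{p_3(i)}\,c_i\qquad(i\in\Z),
\end{equation}
for some functions $p_1,p_2,p_3\colon\Z\to\Z$ and some $c_i\in K$.

{\bf Arrays.} The null family $(\theta\gamma_{ij})$ identifies $K^{\Z^2}$ with a subgroup $P\leq G_0$, whose elements we regard as arrays. For $E\subseteq\Z^2$, let $P_E$ be the subgroup of arrays which are trivial at every position in $E$. The interiors of the cells $\theta\gamma_{ij}$ form an isolated family. By Lemma~\ref{lem:isolated}, membership of an element of $G$ in $P_E$ is expressed by four commutation equations with coefficients in $G_0$. This applies in particular to $P$ itself and to $L$.

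Write $\mathbf t=\theta_*(t)$ and $\mathbf s=\theta_*(s)$. Conjugation by these elements shifts the first and the second index of an array, respectively. Let $\mathbf c\in P$ be the array $\mathbf c(i,j)=c_i$, and let $E_k=\{(i,p_k(i))\mid i\in\Z\}$ for $k=1,2,3$.

{\bf The finite system.} Consider the following conditions on $g_1,\ldots,g_n$ and four auxiliary unknowns $\mathbf x,\mathbf y_1,\mathbf y_2,\mathbf y_3$:
\begin{align*}
&\mathbf x\in P,\qquad[\mathbf x,\mathbf t]=1,\\
&\mathbf y_k\in P,\qquad[\mathbf y_k,\mathbf s]=1,\qquad\mathbf x^{-1}\mathbf y_k\in P_{E_k}&&(k=1,2,3),\\
&\mathbf y_1\mathbf y_2=\mathbf y_3\mathbf c,\\
&g_l\in L,\qquad\mathbf x^{-1}\,\mathbf s^lg_l\mathbf s^{-l}\in P_{\{(0,l)\}}&&(l=1,\ldots,n).
\end{align*}
They form a finite system whose shape depends only on $n$.

The first line says that $\mathbf x(i,j)=x_j$ for some sequence $(x_j)_{j\in\Z}$ in $K$. The second says that $\mathbf y_k(i,j)$ is independent of $j$ and agrees with $\mathbf x(i,j)$ when $j=p_k(i)$; that is, $\mathbf y_k(i,j)=x_{p_k(i)}$. The third line is then~\eqref{eq:normal}, and the fourth says that $g_l=(\theta\gamma)_*(x_l)$. So the solutions of the finite system in $G$ correspond bijectively to the solutions of~\eqref{eq:normal} in $K$, and the proposition follows.
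\end{proof}

\section{Borel sets of homeomorphisms of a manifold}\label{sec:global}

Fix $Q=\R^d$ as in Lemma~\ref{lem:chart}, and let $r$ denote the Euclidean norm on $Q$. Let $\theta\colon D\to Q$ be multiplication by a constant so large that the interior of $\theta\gamma$ contains $\{r\leq2\}$. Then the group $L$ of Proposition~\ref{prop:local} contains $G[\{r<2\}]$.

\subsection{Moving a dense family of cells into a ball}

No homeomorphism carries a dense subset of $M$ into $\{r<2\}$. We show that a fixed number of equations can nevertheless copy a dense family of cells there.

\begin{prop}\label{prop:transport}
There are null families $\beta=(\beta_i)_{i\in I}$ and $\beta'=(\beta'_i)_{i\in I}$ such that:
\begin{enumerate}
\item The union of the sets $\beta_i^\circ$ is dense in $M$.
\item Every $\beta_i'$ lies in $\{r<2\}$.
\item The set $\{(\beta_*(x),\beta'_*(x))\mid x\in K^I\}\subseteq G^2$ is represented by a system whose shape does not depend on $M$.
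\end{enumerate}
\end{prop}

\begin{proof}
{\bf Shells.} Put $A_0=\{r<1\}$. For $1\leq k\leq n$, put
\begin{gather*}
J_n=(1-2^{1-2n},\,1-2^{-2n}),\\
A_n=\{n<r<n+1\},\qquad A_{n,k}=\{r\in k+J_n\}.
\end{gather*}
The intervals $J_n$ have disjoint closures in $(0,1)$ and accumulate only at $1$. Hence $A_0$ and all the $A_{n,k}$ together form an isolated family. So do the $A_n$ with $n$ even, and the $A_n$ with $n$ odd.

Lemma~\ref{lem:chart} provides radial maps $\sigma_0,\sigma_1,\tau\in G_0$ with the following properties, where $\sigma_n$ denotes $\sigma_0$ or $\sigma_1$ according to the parity of $n$:
\begin{itemize}
\item $\sigma_0$ is the identity on $A_0$, and $\sigma_n(A_n)=A_{n,n}$ for all $n\geq1$;
\item $\tau$ decreases $r$ by $1$ on $\{r\geq2\}$, so that $\tau(A_{n,k})=A_{n,k-1}$ for $k\geq2$.
\end{itemize}
The maps $\sigma_0$ and $\sigma_1$ exist because the intervals $[n,n+1]$ with $n$ of a given parity are disjoint, and we may interpolate linearly between them.

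{\bf Cells.} For each $n\geq0$, take a packing of $A_n$. By uniform continuity, we may start it at an index so large that each of its cells, and the image of each under $\tau^j\sigma_n$ for $0\leq j<n$, has diameter less than $1/(n+1)$. Let $(\beta_i)_{i\in I}$ be the union of these packings, and let $n(i)$ be the index of the shell containing $\beta_i$. This is a null family satisfying the first assertion.

Put $\beta_{i,j}=\tau^j\sigma_{n(i)}\beta_i$ for $0\leq j<n(i)$. This cell lies in $A_{n(i),n(i)-j}$. All the $\beta_{i,j}$, together with the $\beta_i$ for which $n(i)=0$, form a null family. Define $\beta'_i=\beta_i$ if $n(i)=0$, and $\beta'_i=\beta_{i,n(i)-1}$ otherwise. The second assertion holds.

{\bf The system.} Consider the following conditions on $u,v$ and auxiliary unknowns $u_0,u_1,w$:
\begin{gather}
v\in\beta'_*(K^I),\label{eq:v}\\
u_0\in G\Bigl[\bigcup_{n\text{ even}}A_n\Bigr],\quad u_1\in G\Bigl[\bigcup_{n\text{ odd}}A_n\Bigr],\quad w\in G\Bigl[\bigcup_{2\leq k\leq n}A_{n,k}\Bigr],\label{eq:supports}\\
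\cj{\sigma_0}{u_0}\cdot\cj{\sigma_1}{u_1}\cdot\cj{\tau}{w}=wv,\label{eq:telescope}\\
u=u_0u_1.\label{eq:u}
\end{gather}
The set in~\eqref{eq:v} is a Borel subset of $L$ by the Lusin--Souslin theorem, so Proposition~\ref{prop:local} represents it. Lemma~\ref{lem:isolated} turns~\eqref{eq:supports} into twelve equations. We thus have a finite system whose shape does not depend on $M$.

Let $v=\beta'_*(x)$. We obtain a solution in $G_0$, with $u=\beta_*(x)$, by setting
\[u_\varepsilon=\prod_{n(i)\equiv\varepsilon\bmod2}\beta_{i*}(x_i),\qquad w=\prod_{i\in I}\ \prod_{0\leq j\leq n(i)-2}(\beta_{i,j})_*(x_i).\]
Indeed, both sides of~\eqref{eq:telescope} act as $x_i$ on every $\beta_{i,j}$ and on every $\beta_i$ with $n(i)=0$, and trivially elsewhere.

It remains to see that $v$ determines the other unknowns. In any solution, Lemma~\ref{lem:isolated} shows that all five factors in~\eqref{eq:telescope} preserve $A_0$ and each $A_{n,k}$. We can therefore read that equation on each of these sets separately. On $A_0$ it says $u_0=v$, and on $A_{1,1}$ it says $\cj{\sigma_1}{u_1}=v$. For $n\geq2$ of parity $\varepsilon$, it says
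\begin{align*}
\cj\tau w&=v&&\text{on }A_{n,1},\\
\cj\tau w&=w&&\text{on }A_{n,k}\text{ for }1<k<n,\\
\cj{\sigma_\varepsilon}{u_\varepsilon}&=w&&\text{on }A_{n,n}.
\end{align*}
These equations determine $w$ successively on $A_{n,2},\ldots,A_{n,n}$, and then $u_\varepsilon$ on $A_n$. Thus $v$ determines $w,u_0,u_1$, and by~\eqref{eq:u} it determines $u$.
\end{proof}

\subsection{Encoding an arbitrary homeomorphism}

A homeomorphism is determined by the way it conjugates a tuple with trivial centralizer. We choose the tuple so that both it and its conjugate can be copied into $L$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $\beta$ and $\beta'$ as in Proposition~\ref{prop:transport}, put
\[O=\bigcup_i\beta_i^\circ,\qquad T=\beta_*(K^I),\qquad\pi=\beta'_*\circ\beta_*^{-1}\colon T\longrightarrow L.\]
The map $\pi$ is injective, and it is Borel by the Lusin--Souslin theorem. The group $T\leq G_0$ consists of the homeomorphisms which are supported in $O$ and preserve each component of $O$. For $g\in G$, define
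\[\bar u(g)=\bar c(O\cap g^{-1}O),\qquad\bar v(g)=g\,\bar u(g)\,g^{-1}.\]
By Lemma~\ref{lem:cent}, the entries of $\bar u(g)$ are supported in $O\cap g^{-1}O$ and preserve its components. Hence the entries of $\bar v(g)$ are supported in $gO\cap O$ and preserve its components. Each component of either set lies in a component of $O$, so both quadruples lie in $T^4$. Since $O\cap g^{-1}O$ is dense, $\bar u(g)$ has trivial centralizer in $G$.

Consider the Borel map
\[\kappa\colon G\longrightarrow L^8,\qquad\kappa(g)=\bigl(\pi(\bar u(g)),\pi(\bar v(g))\bigr).\]
It is injective, because $g$ is the only element of $G$ conjugating $\bar u(g)$ to $\bar v(g)$. So if $X\subseteq G^n$ is Borel, then so is
\[X'=\{(\kappa(h_1),\ldots,\kappa(h_n))\mid\bar h\in X\}\subseteq L^{8n}.\]
Consider the following conditions on $g_1,\ldots,g_n$ and auxiliary quadruples $\bar u_l,\bar v_l,\bar u'_l,\bar v'_l$, for $1\leq l\leq n$:
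\begin{enumerate}
\item[(a)] $(\bar u'_1,\bar v'_1,\ldots,\bar u'_n,\bar v'_n)\in X'$;
\item[(b)] $\bar u_l,\bar v_l\in T^4$, with $\pi(\bar u_l)=\bar u'_l$ and $\pi(\bar v_l)=\bar v'_l$;
\item[(c)] $g_l\,\bar u_l\,g_l^{-1}=\bar v_l$.
\end{enumerate}
Replace~(a) by the system of Proposition~\ref{prop:local}, and~(b) by $8n$ copies of the system of Proposition~\ref{prop:transport}. The result is a finite system whose shape $S_n$ depends only on $n$.

In any solution, (a) and~(b) give some $\bar h\in X$ with $\bar u_l=\bar u(h_l)$ and $\bar v_l=\bar v(h_l)$ for all $l$. Then~(c) forces $g_l=h_l$. Thus $\bar g\in X$, and all the auxiliary unknowns are determined by $\bar g$ and lie in $G_0$. Conversely, if $\bar g\in X$, then the choice $\bar u_l=\bar u(g_l)$ and $\bar v_l=\bar v(g_l)$ extends to a solution. So the system represents $X$.
\end{proof}

\subsection{Hereditarily sequential sets and the projective hierarchy}

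\begin{proof}[Proof of Theorem~\ref{thm:hs}\eqref{i:eq}]
The sorts $\N$ and $\HS_i(M)$ are Polish spaces. Let $(W_m)$ be a countable base of nonempty open sets for $M$, and identify $U\in\ro(M)$ with $\{m\mid W_m\subseteq U\}$. A set $A\subseteq\N$ arises in this way exactly when, for all $m$,
\[m\in A\iff\text{every }W_l\subseteq W_m\text{ meets some }W_k\text{ with }k\in A.\]
So $\ro(M)$ is a Borel subset of $2^\N$. The map $\supp^e$ is Borel, since $W_m\subseteq\supp^ef$ if and only if $f$ moves a point in every $W_l\subseteq W_m$. The other predicates are plainly Borel.

Identify each sort other than $\mH$, by a Borel bijection, with a Borel subset of the uncountable Borel set $L\subseteq G_0$. Every Borel relation among the sorts then has the form $X\cap\mH^n$ with $X\subseteq G^n$ Borel, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
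The group $\mH$ is an uncountable Polish space, and quantifier-free formulae define Borel sets in it. This gives the three forward implications, using the Lusin--Souslin theorem for the first.

Conversely, Borel sets are single-fold Diophantine by Theorem~\ref{thm:main}. An analytic subset of $\mH^k$ is the projection of a Borel subset of $\mH^{k+1}$, and so is Diophantine. A $\bSigma^1_n$ subset of $\mH^k$ is obtained from a Borel set $Y\subseteq\mH^{k+n}$ by $n$ alternating quantifiers, the first existential. Both $Y$ and its complement are Diophantine, so $Y$ has an existential definition and a universal one. One of these merges with the last quantifier. Finally, the projective hierarchy of an uncountable Polish space is strict~\cite[Section~37]{Kechris}.
\end{proof}

\section{Eliminating parameters}\label{sec:free}

Since the systems $S_n$ do not depend on $M$, quantifying over their coefficients lets us quantify over Borel relations, by the same formulae in every $\mH$.

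\subsection{Names and arithmetic}

A \emph{name} for $X\subseteq\mH^n$ is a pair $(\bar b,\bar b')$ of tuples in $\mH$ such that $\exists\bar z\,S_n(\bar x,\bar b,\bar z)$ defines $X$ and $\exists\bar z\,S_n(\bar x,\bar b',\bar z)$ defines its complement. A name for a function is a name for its graph. By Theorem~\ref{thm:main}, the restriction to $\mH$ of any Borel relation on $G$ has a name.

Being a name, for a relation or for a function, is a parameter-free $\Pi_2$ condition. A named relation has both an existential and a universal definition. Hence, for $n\geq1$, a $\Sigma_n$ or $\Pi_n$ formula which mentions named relations and functions is equivalent to a formula of group theory of the same class, with the names as additional variables.

For $\Omega\subseteq\mH$ and $x\in\mH$, write
\[\Omega(x)=\{m\in\Omega\mid[x,m]\neq1\}.\]
A \emph{ruler} consists of a name for a set $\Omega\subseteq\mH$, an element of $\Omega$ called zero, and names for operations of successor, addition and multiplication on $\Omega$, subject to the following conditions.
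\begin{enumerate}
\item Each $m\in\Omega$ satisfies $m^{12}\neq1$ in $\mH$, and is algebraically disjoint from every other element of $\Omega$.
\item Successor is injective and omits zero, and addition and multiplication satisfy their usual recursion equations.
\item For all $x\in\mH$, if $\Omega(x)$ contains zero and is closed under successor, then $\Omega(x)=\Omega$.
\end{enumerate}
A ruler is a tuple of fixed length, and being a ruler is a parameter-free $\Pi_2$ condition.

\begin{lemma}\label{lem:ruler}
Rulers exist. For every ruler, $\Omega$ is isomorphic to the standard natural numbers, and there is a continuous map $A\mapsto x_A$ from $2^\Omega$ to $G_0$ with $\Omega(x_A)=A$.
\end{lemma}

\begin{proof}
Take a sequence of elements of $G_0$ of infinite order with disjoint supports, and transport the arithmetic operations to it. Countable relations have names, so Theorem~\ref{thm:rubin} shows that we obtain a ruler.

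Now consider any ruler. By Theorem~\ref{thm:rubin}, the nonempty open set $\supp m^{12}\subseteq\supp m$ misses $\supp m'$ whenever $m,m'\in\Omega$ are distinct. So $\Omega$ is countable. Choose a null family $(\alpha_m)_{m\in\Omega}$ such that $\alpha_m$ lies in $\supp m^{12}$ and is displaced by $m$, and put $x_A=\prod_{m\in A}\alpha_{m*}(e)$. Then $x_A$ fails to commute with $m$ exactly when $m\in A$. Thus the third condition is induction for all subsets of $\Omega$, and $\Omega$ is standard.
\end{proof}

Every ruler therefore interprets second order arithmetic, with $x\in\mH$ standing for the set $\Omega(x)$. The isomorphism between the numbers of two rulers is uniformly definable, since it is the unique named bijection which preserves zero and successor.

\subsection{Interpreting the sorts $\HS_i(M)$}

We need Theorem~\ref{thm:rubin} to take account of the boundary. Results of this kind go back to Whittaker~\cite{Whittaker} and Rubin~\cite{Rubin89}; we include a proof of the version that we use.

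\begin{lemma}\label{lem:boundary}
In the second part of Theorem~\ref{thm:rubin}, suppose that neither $M$ nor $N$ is a ray. Then the homeomorphism between the interiors is unique, and it conjugates $\Homeo(M)$ onto $\Homeo(N)$.
\end{lemma}

\begin{proof}
Use the homeomorphism to identify both interiors with one space $Y$, and $\mH'$ with $\mH$. Uniqueness holds because $\mH$ has trivial centralizer in $\Homeo(Y)$. If $d=1$, then each of $M$ and $N$ is a circle, a line or a compact interval, and $\Homeo(M)=\Homeo(Y)=\Homeo(N)$. Assume then that $d\geq2$. We show that the identity of $Y$ extends to a homeomorphism $N\to M$.

We start with an observation. Suppose that cells $C_k\subseteq Y$ form a null family in one of the two manifolds, and that $x_k,y_k\in C_k^\circ$ converge to $p$ and $p'$ in the compactification of the other. Then $p=p'$. Indeed, there is an $h\in\mH$ with $h(x_k)=y_k$ for even $k$ and $h(x_k)=x_k$ for odd $k$, and continuity gives $p'=h(p)=p$.

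Let $q\in\partial N$, and let $(x_k)$ and $(y_k)$ be sequences in $Y$ which tend to $q$ in $N$ and converge in $\hat M$. In a half-space chart at $q$, enclose the segment from $x_k$ to $y_k$ in the interior of a cell $C_k\subseteq Y$, so that the $C_k$ converge to $q$. After passing to a subsequence these cells are disjoint, and the observation shows that the two limits in $\hat M$ agree. Since $\hat M$ is compact, the identity of $Y$ extends to a continuous $\mH$--equivariant map $f\colon N\to\hat M$.

Suppose that $f(q)=\infty$. By equivariance, $f$ equals $\infty$ on the $\Homeo_0(N)$--orbit of $q$. As $d\geq2$, this orbit contains a nondegenerate segment $[q,q']$ in the boundary of a half-space chart. Take parallel copies of this segment in $Y$ which converge to it, and enclose them in the interiors of disjoint cells $C_k\subseteq Y$ which also converge to it. These cells converge to $\infty$ in $\hat M$, and so form a null family in $M$. Applied to the endpoints of the copies, the observation gives $q=q'$, a contradiction. So $f(N)\subseteq M$, and by symmetry $f$ has a continuous inverse.
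\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hs}\eqref{i:free}]
Code a manifold $N$ by a metric on $\N$ whose completion is $N$. Code a homeomorphism by its values on $\N$, an open set by a list of balls, and a sequence by means of a pairing function. It is expressible in second order arithmetic that $N$ is a connected manifold of positive dimension other than a ray, and that a homeomorphism is isotopic to the identity. The definitions quantify only over numbers, points, open sets and continuous maps, and the dimension is one of the number variables. The predicates of $\HS(N,\Homeo(N))$ are likewise expressible in terms of codes.

A \emph{frame} consists of a ruler, an element $c\in\mH$, and a name for a function $F\colon\mH\to\mH$, such that:
\begin{enumerate}
\item $\Omega(c)$ codes a connected manifold $N$ of positive dimension other than a ray;
\item $\Omega(F(g))$ codes a homeomorphism $\rho(g)$ of $N$, for every $g\in\mH$;
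\item $\rho$ is an injective homomorphism whose image contains $\Homeo_0(N)$.
\end{enumerate}
One parameter-free formula defines the frames in every $\mH$. Frames exist: take $N=M$, choose a code for $g\in G$ as a Borel function of $g$, and compose with the map $A\mapsto x_A$ of Lemma~\ref{lem:ruler}.

By Lemma~\ref{lem:boundary}, a frame canonically identifies $\Homeo(N)$ with $\Homeo(M)$, in such a way that $\rho$ becomes the inclusion of $\mH$. It also identifies $\ro(N)$ with $\ro(M)$, since the regular open subsets of a manifold correspond bijectively to those of its interior. We represent an element of $\HS_i(M)$ or $\ro(M)$ by a frame together with an $x\in\mH$ such that $\Omega(x)$ codes the corresponding object over $N$. We represent a number by a frame together with an element of $\Omega$.

We must check that it is definable when representatives in two frames, with homomorphisms $\rho$ and $\rho'$, stand for the same object. For numbers this was noted after Lemma~\ref{lem:ruler}. Since $G_0$ is normal in $G$ and has trivial centralizer, coded homeomorphisms $f$ and $f'$ stand for the same element of $G$ if and only if
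\[(\forall g,h\in\mH)\ \bigl[\,\cj f{\rho(g)}=\rho(h)\ \leftrightarrow\ \cj{f'}{\rho'(g)}=\rho'(h)\,\bigr].\]
Coded regular open sets $U$ and $U'$ stand for the same set if and only if
\[(\forall g\in\mH)\ \bigl[\,\supp\rho(g)\subseteq U\ \leftrightarrow\ \supp\rho'(g)\subseteq U'\,\bigr].\]
Sequences are compared term by term, by induction on $i$. Finally, each predicate is defined by passing to representatives in a common frame. There $R$ is the graph of $\rho$, and the others are formulae of second order arithmetic.
\end{proof}

\subsection{Counting quantifiers}

\begin{proof}[Proof of Theorem~\ref{thm:lightface}]
Relative to a ruler, an arithmetical formula $\psi$ with number and set variables defines a Borel relation $R_\psi$ on $\mH$, which therefore has a name. Given names for relations indexed by the subformulae of $\psi$, it is a $\Pi_2$ condition that they name the correct relations. One simply states the finitely many inductive clauses, such as
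\[(\forall\bar x)\ \bigl[\,R_{\exists m\,\chi}(\bar x)\leftrightarrow(\exists m\in\Omega)\,R_\chi(\bar x,m)\,\bigr].\]
So, at the cost of a $\Pi_2$ condition on additional variables, we may treat finitely many arithmetical formulae as named relations.

Let $\mathcal P$ be expressed by the $\Sigma^1_n$ formula $\Psi$. The formula $\phi(\bar g)$ asserts that there exist a ruler, correct names for the arithmetical formulae used below, an element $c$, and a name for a function $F\colon\mH\to\mH$, such that:
\begin{enumerate}
\item[(a)] $\Omega(c)$ codes a Polish group $\Gamma$, each $\Omega(F(h))$ codes an element $\rho(h)$ of $\Gamma$, and $\rho\colon\mH\to\Gamma$ is an injective homomorphism;
\item[(b)] for every $x$ such that $\Omega(x)$ codes an element of $\Gamma$, there is an $h$ such that this element is $\rho(h)$;
\item[(c)] $\Psi$ holds of $\Omega(c),\Omega(F(g_1)),\ldots,\Omega(F(g_k))$.
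\end{enumerate}
Condition~(c) is $\Sigma_n$, and all the other requirements are $\Pi_2$. As $n\geq3$, the formula $\phi$ is equivalent to a $\Sigma_n$ formula.

Suppose that $\phi(\bar g)$ holds. The graph of $F$ is analytic and coanalytic, so $F$ is Borel. Then $\rho$ is a Borel isomorphism of Polish groups, and hence a topological isomorphism. By~(c), the pair $(\mH,\bar g)$ has the property $\mathcal P$.

Conversely, suppose that $(\mH,\bar g)$ has the property $\mathcal P$. Take any ruler, a code for $\mH$, and a Borel choice of codes for the elements of $\mH$. Composing with the map $A\mapsto x_A$ of Lemma~\ref{lem:ruler} gives witnesses $c$ and $F$ for $\phi(\bar g)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forcing}]
The set of constructible reals is $\Sigma^1_2$, so the existence of a nonconstructible real is a $\Sigma^1_3$ statement~\cite[Chapter~25]{Jech}. Regard it as a property which holds of all Polish groups or of none, and apply Theorem~\ref{thm:lightface}.

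For the second assertion, $M$ is given in a forcing extension by a ground model code for the compact metric space $\hat M$, with the point $\infty$ marked if present. Being a code for an element of $\Homeo(M)$, and satisfying a group equation, are arithmetical conditions relative to this code. A $\Sigma_2$ sentence about $\Homeo(M)$ is therefore a $\Sigma^1_2$ statement about the code. Such statements are absolute by Shoenfield's theorem~\cite[Chapter~25]{Jech}.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

We close with four examples which limit further improvement.

{\bf Connectedness.} Let $M$ be the disjoint union of $M_1$ and $M_2$, and let $\mH=\Homeo_0(M_1)\times\Homeo_0(M_2)$. By induction on formulae, every subset of $\mH^n$ definable with parameters is a finite union of products $X_1\times X_2$ with $X_i\subseteq\Homeo_0(M_i)^n$. If $a$ and $b$ have infinite order, then the countable set $\{(a^k,b^k)\mid k\in\Z\}$ is not of this form. Either part of Theorem~\ref{thm:hs} implies that countable sets are definable with parameters, as does Theorem~\ref{thm:main}. So these results fail for disconnected manifolds.

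{\bf Compact supports.} The group $\Homeo_0(M)$ cannot be replaced by its subgroup of compactly supported elements. For $M=\R^d$, a set definable in that subgroup is invariant under conjugation by all elements supported away from the parameters. If such a set contains a nontrivial element supported in a sufficiently distant ball, then it is uncountable. Hence some countable sets are not definable.

{\bf Auxiliary unknowns.} A quantifier-free formula defines a finite Boolean combination of closed subsets of $G$. Such a set cannot be dense with dense complement. So a countable dense subset of $G$ has no quantifier-free definition, and the unknowns $\bar z$ in Theorem~\ref{thm:main} are needed.

{\bf Coefficients.} Let $\mH=\Homeo_0([0,1])$. The property that two marked elements generate a dense subgroup is arithmetical, and it holds for the standard generators of Thompson's group $F$. Rescaling embeds $\mH$ in itself as the subgroup supported in $(0,1/2)$. This embedding preserves parameter-free existential formulae and destroys the property. Thus the coefficients in Theorem~\ref{thm:main} are needed even for conjugation-invariant sets and even if inequations are allowed, and Theorem~\ref{thm:lightface} fails for $n=1$.

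\begin{thebibliography}{99}

\bibitem{BMR} G.~Baumslag, A.~Myasnikov, and V.~Remeslennikov, \emph{Algebraic geometry over groups I. Algebraic sets and ideal theory}, J. Algebra \textbf{219} (1999), 16--79.

\bibitem{BEM} J.~Belk, L.~Elliott, and F.~Matucci, \emph{A short proof of Rubin's theorem}, arXiv:2203.05930.

\bibitem{DH} P.~H. Doyle and J.~G. Hocking, \emph{A decomposition theorem for $n$-dimensional manifolds}, Proc. Amer. Math. Soc. \textbf{13} (1962), 469--471.

\bibitem{EK} R.~D. Edwards and R.~C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

\bibitem{EL} L.~Elliott and A.~Levine, \emph{The Diophantine problem in Thompson's group $F$}, arXiv:2502.14970.

\bibitem{Fisher} G.~M. Fisher, \emph{On the group of all homeomorphisms of a manifold}, Trans. Amer. Math. Soc. \textbf{97} (1960), 193--212.

\bibitem{Gao} S.~Gao, \emph{Invariant descriptive set theory}, CRC Press, 2009.

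\bibitem{HKNR} J.~E. Hanson, T.~Koberda, J.~de~la Nuez~Gonz\'alez, and C.~Rosendal, \emph{Set theory, logic, and homeomorphism groups of manifolds}, arXiv:2512.05206.

\bibitem{Jech} T.~Jech, \emph{Set theory}, third edition, Springer, 2003.

\bibitem{Kallman} R.~R. Kallman, \emph{Uniqueness results for homeomorphism groups}, Trans. Amer. Math. Soc. \textbf{295} (1986), 389--396.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KKN} S.-h. Kim, T.~Koberda, and J.~de~la Nuez~Gonz\'alez, \emph{First order rigidity of homeomorphism groups of manifolds}, arXiv:2302.01481.

\bibitem{KN} T.~Koberda and J.~de~la Nuez~Gonz\'alez, \emph{Uniform first order interpretation of the second order theory of countable groups of homeomorphisms}, Pacific J. Math. \textbf{341} (2026), no.~1; arXiv:2312.16334.

\bibitem{LM} F.~Le~Roux and K.~Mann, \emph{Strong distortion in transformation groups}, arXiv:1610.06720.

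\bibitem{Mather} J.~N. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology \textbf{10} (1971), 297--298.

\bibitem{Mat} Yu.~Matiyasevich, \emph{Towards finite-fold Diophantine representations}, Zap. Nauchn. Sem. POMI \textbf{377} (2010), 78--90.

\bibitem{Rubin89} M.~Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989), 487--538.

\bibitem{Rubin96} M.~Rubin, \emph{Locally moving groups and reconstruction problems}, in: Ordered groups and infinite permutation groups, Math. Appl. 354, 1996, 121--157.

\bibitem{Whittaker} J.~V. Whittaker, \emph{On isomorphic groups and homeomorphic spaces}, Ann. of Math. (2) \textbf{78} (1963), 74--91.

\end{thebibliography}

\end{document}
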